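# A Square-Root Law for Compact Securities Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complete securities market on $M$ binary events needs $2^M-1$ securities. Pennock and Wellman showed that far fewer suffice when traders agree on a sparse decomposable Bayesian network and have constant absolute risk aversion (CARA). They asked what happens for other traders, exactly and approximately. We show that approximately optimal risk sharing takes $2^{\Theta(\sqrt M)}$ securities.

For the upper bound, $2^{O(\sqrt M)}$ random parlays suffice for any network of bounded in-degree and any number of traders with concave utilities, provided the numbers of distinct beliefs and the aggregate risk are bounded. For the lower bound, every market with $2^{o(\sqrt M)}$ securities can lose almost all gains from trade, even between two traders who agree that all events are independent. Among smooth utilities on the real line with nonincreasing absolute risk aversion, only CARA escapes a $2^{\Omega(\sqrt M)}$ bound, and only CARA permits exact efficiency without a complete market.

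## 1. The problem and previous results

Suppose traders agree on the independence structure of the world but not on its probabilities. How many securities must an exchange list so that they can share risk efficiently?

Pennock and Wellman [1, 2] gave the best positive answer I know of. If all traders have CARA utility, separable endowments, and beliefs that factor over a common decomposable network of in-degree $d$, then $M2^d$ conditional securities support a Pareto optimal equilibrium. This rests on the linearity of CARA sharing rules [3].

They also observed that this particular market can fail for logarithmic utility. In [1, §6.2] they note that they lack a formal impossibility theorem, and suggest that structured markets may be *approximately* optimal for a wider range of traders. Gierlinger and Milán [4] prove incompleteness results for assets that each depend on a subset of the variables. Work on combinatorial prediction markets, including recent parlay markets, studies pricing complexity and market-maker loss [5–8].

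I know of no previous superpolynomial lower bound for this problem that allows arbitrary securities. I also know of no $2^{o(M)}$ upper bound for general utilities. This paper proves both, and the exponents match up to a constant factor.

The proofs borrow from quantum query complexity, although the markets are classical.

- The upper bound uses the polynomial method [9], amplitude estimation [10], and the complex-phase Grover operator of Kothari and O'Donnell [11]. Avoiding a $\log M$ factor in the exponent parallels results in quantum communication [12].
- Theorem 2 is an average-case relative of approximate-rank bounds for symmetric predicates [13], on the distributions of the Gap-Hamming problem [14].

What we need from these ideas is proved below.

## 2. Model and results

The state space is $\Omega=\{-1,1\}^M$. Let $D$ be a directed acyclic graph on $[M]$, and let $F_j$ consist of $j$ and its parents. A *belief* is a strictly positive distribution on $\Omega$. It *factors over $D$* if it is a product of conditional probabilities $p_j(x_j\mid x_{F_j\setminus\{j\}})$. Product distributions factor over every $D$.

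An *economy* has finitely many traders. Trader $i$ has a belief $P_i$, an endowment $w_i:\Omega\to\mathbb R$, and a concave nondecreasing utility $u_i$. Put $W=\sum_iw_i$.

An *allocation* is a family of functions $c_i$ with $\sum_ic_i=W$, each taking values in the domain of $u_i$. Write $U_i(c)=\mathbb E_{P_i}u_i(c_i)$. An allocation is:

- *individually rational* (IR) if no trader strictly prefers her endowment;
- *$\varepsilon$-efficient* if no allocation raises every $U_i$ by more than $\varepsilon$.

A *market* $V\subseteq\mathbb R^\Omega$ is the linear span of the constant function and the payoffs of the listed securities. Its *size* is $\dim V$. A conditional security of [1] counts as at most two securities. A *parlay with $k$ legs* is the indicator of an assignment to $k$ events. A *$V$-allocation* is an allocation with $c_i-w_i\in V$ for all $i$. As in [1], the market may depend on $D$ but not on the numerical probabilities.

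Call $V$ **$\varepsilon$-complete** for an economy if, for every allocation $c$, some $V$-allocation $c'$ has $U_i(c')\ge U_i(c)-\varepsilon$ for all $i$.

Every competitive equilibrium of an $\varepsilon$-complete market is $\varepsilon$-efficient. Otherwise some $V$-allocation would be strictly better for everyone. Each of its net trades would then have a positive price, although the trades sum to zero.

**Theorem 1 (upper bound).** For $N\ge2$, $d\ge0$, $R\ge1$ and $0<\varepsilon<1$, there is a constant $C$, polynomial in $N,d,R,1/\varepsilon$, with the following property. For every $M$ and every $D$ of in-degree at most $d$, some market of at most $2^{C\sqrt M}$ parlays, each with at most $C\sqrt M$ legs, is $\varepsilon$-complete for all economies in which:

1. the beliefs factor over $D$, and at most $N$ of them are distinct;
2. each endowment is a nonnegative polynomial of degree at most $d+1$, and $1\le W\le R$;
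3. each $u_i$ has domain $[0,\infty)$ and is normalized so that $0\le u_i\le1$ on $[0,R]$.

Condition 3 can be replaced by any fixed finite list of traders' utilities that either all have domain $(0,\infty)$, or all have domain $\mathbb R$ and are bounded above. Then $C$ also depends on the list.

The graph need not be decomposable, and probabilities need not be bounded away from zero. The last paragraph of the theorem covers logarithmic and all other constant-relative-risk-aversion utilities.

**Theorem 2 (smaller markets can lose everything).** Let $u_1,u_2$ be concave and strictly increasing, with domain $(0,\infty)$ or $[0,\infty)$. Give each trader the sure endowment $1/2$. For every $\varepsilon>0$ there is $\alpha>0$ such that the following holds for all large $M$. For every market $V$ of size at most $2^{\alpha\sqrt M}$, there are product beliefs for which:

- some allocation gives $U_i\ge u_i(1)-\varepsilon$ to both traders;
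- every IR $V$-allocation gives $U_i\le u_i(1/2)+\varepsilon$ to both traders.

In particular, for fixed $N,d,R$ and $\varepsilon<1/2$, the smallest $\varepsilon$-complete market for the economies of Theorem 1 has size $2^{\Theta(\sqrt M)}$, for every such graph $D$.

The obstruction remains when traders can go into unlimited debt.

**Theorem 3 (CARA is the only exception).** Let $u\in C^2(\mathbb R)$ satisfy $u'>0>u''$. Suppose that $r=-u''/u'$ is not constant and that $\liminf_{t\to-\infty}r(t)>0$. There are $w\in\mathbb R$ and $\alpha,\varepsilon>0$ such that the following hold for two traders, each with utility $u$ and sure endowment $w$.

- **(a)** For all large $M$ and every $V$ of size at most $2^{\alpha\sqrt M}$, there are product beliefs for which no IR $V$-allocation is $\varepsilon$-efficient.
- **(b)** For every $M$ and every $V\ne\mathbb R^\Omega$, there are product beliefs for which no IR $V$-allocation is Pareto optimal.

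Part (b) also holds for logarithmic utility.

The condition at $-\infty$ holds whenever $r$ is nonincreasing. If $r$ is constant, the first-order conditions make every optimal trade affine in $\log(P_1/P_2)$, so the $M$ securities $x_1,\dots,x_M$ suffice. Within this class, any departure from CARA raises the exact requirement from $M$ securities to $2^M-1$.

The saving in Theorem 1 depends on short sales.

**Proposition 4.** Split the aggregate wealth in Theorem 2 into securities $s_1,\dots,s_S\ge0$ with $\sum_ms_m=1$, and require nonnegative holdings. Then the conclusion of Theorem 2 holds for all $S\le2^{\alpha M}$.

## 3. Proof of Theorem 1

We construct a randomized summary of the state that nearly determines the relative likelihoods of the $N$ beliefs and the aggregate wealth. Little utility is lost by basing an allocation on this summary. The probabilities of its outcomes turn out to be approximately spanned by one small market.

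### 3.1 Cost and random parlays

For $J=(j_1,\dots,j_k)\in[M]^k$, put $F_J=F_{j_1}\cup\dots\cup F_{j_k}$. Say that $f:\Omega\to\mathbb C$ has *cost at most $k$* if
$$f=\mathbb E_{J\in[M]^k}f_J,$$
where $J$ is uniform, $f_J$ depends only on $x_{F_J}$, and $|f_J|\le3^k$.

A *local average* is a function $M^{-1}\sum_jg_j$, where $g_j$ depends only on $x_{F_j}$ and $|g_j|\le1$. Padding and concatenating tuples gives the following rules.

- Cost at most $k$ implies cost at most $k+1$. Costs add under multiplication.
- Cost at most $k$ is preserved by conjugation, and by linear combinations whose coefficients have total absolute value at most 1.
- A linear combination of products of at most $k$ local averages has cost at most $k$ if its coefficients have total absolute value at most $3^k$.

**Lemma 5.** For $k\ge1$ and $0<\tau<1$, there is a market of $M\tau^{-4}2^{O(k(d+1))}$ parlays, each with at most $k(d+1)$ legs, that approximates every real function of cost at most $k$ uniformly within $\tau$.

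*Proof.* Put $\zeta=\tau^29^{-k}2^{-k(d+1)}$. Sample $\lceil2M/\zeta^2\rceil$ independent uniform tuples $J$. Let $V$ be spanned by all parlays on the sampled sets $F_J$.

By Hoeffding's inequality, with probability at least $1-2\cdot4^Me^{-4M}$, the sample average of $\mathbf 1[x_{F_J}=x'_{F_J}]$ is within $\zeta$ of its expectation for all $x,x'$. Fix such a sample.

Let $\mu\perp V$ with $\sum_x|\mu(x)|\le1$, and let $\mu_J$ be its marginal on $F_J$. Then
$$\|\mu_J\|_{\ell_2}^2=\sum_{x,x'}\mu(x)\mu(x')\mathbf 1[x_{F_J}=x'_{F_J}].$$
This vanishes for every sampled $J$, so $\mathbb E_J\|\mu_J\|_{\ell_2}^2\le\zeta$. If $f$ has cost at most $k$, then
$$\Big|\sum_x\mu(x)f(x)\Big|\le3^k\,\mathbb E_J\|\mu_J\|_{\ell_1}\le3^k2^{k(d+1)/2}\sqrt\zeta=\tau.$$
By $\ell_1$–$\ell_\infty$ duality, $f$ is within $\tau$ of $V$. ∎

A *sampler of cost $k$* is a randomized map $x\mapsto Z$ with at most $3^k$ possible outputs, such that each function $x\mapsto\Pr[Z=z\mid x]$ has cost at most $k$. Running samplers in sequence and recording all outputs adds their costs. This remains true when later samplers are chosen using earlier outputs. Every estimate below is a function of the recorded outputs.

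### 3.2 Estimating a sum

**Lemma 6.** For each $x$, let $\nu_x$ be a probability measure on $\mathbb R/2\pi\mathbb Z$. Suppose $x\mapsto\int e^{\mathrm in\theta}d\nu_x$ has cost at most $n$ for every $n\ge0$. For $a,\gamma>0$, there is a sampler of cost $T=\lceil7/(a\gamma)\rceil$ whose output $\hat\theta$ can be coupled with $\theta\sim\nu_x$ so that their distance exceeds $a$ with probability at most $\gamma$.

*Proof.* Draw $\theta\sim\nu_x$. Output each of the $T$ multiples $\hat\theta$ of $2\pi/T$ with probability
$$\Big|T^{-1}\sum_{n=0}^{T-1}e^{\mathrm in(\theta-\hat\theta)}\Big|^2.$$
These numbers sum to 1 by Parseval's identity. Expanding the square and integrating shows that each output probability has cost at most $T$.

A point at distance $\Delta$ from $\theta$ has probability at most $\pi^2/(T\Delta)^2$. The failure probability is therefore at most
$$\min\Big\{1,\ 2\pi^2\sum_{m\ge0}(Ta+2\pi m)^{-2}\Big\}\le\frac7{Ta}.\qquad∎$$

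**Lemma 7.** Let $g_j:\Omega\to[-1,1]$ depend only on $x_{F_j}$. Put $G=\sum_jg_j$ and $v=\sum_jg_j^2$. For $0<\gamma<1$, a sampler of cost $O(\sqrt M/\gamma^4)$ produces $\hat G$ such that, for every $x$, with probability at least $1-\gamma$,
$$|\hat G-G|\le\gamma(1+\sqrt v+|G|).$$

*Proof.* **Estimating $v$.** Let $\nu_x$ be uniform on $\pm2\arcsin\sqrt{v/M}$. Its $n$th Fourier coefficient is the $n$th Chebyshev polynomial evaluated at the local average $1-2v/M$. That polynomial's coefficients have total absolute value at most $3^n$, so Lemma 6 applies.

Use accuracy $2/\sqrt M$ and failure probability $\gamma/4$. Set $b=1+\sqrt M|\sin(\hat\theta/2)|$. On success,
$$\sqrt v\le b\le\sqrt v+2.\tag{1}$$

**Estimating $G$.** Put $\kappa=\gamma^2/22$ and $t_j=\kappa\sqrt M g_j/b$. Give $\mathbb C^M$ the normalized inner product, so that the all-ones vector $\mathbf 1$ is a unit vector. Let $\Pi$ be the orthogonal projection onto $\mathbf 1$. Following [11], define the unitary operator
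$$\mathcal U=(2\Pi-I)\Lambda,\qquad\Lambda=\operatorname{diag}\Big(\frac{1-\mathrm it_j}{1+\mathrm it_j}\Big).$$

Now let $\nu_x$ be the spectral measure of $\mathcal U$ at $\mathbf 1$. Its $n$th Fourier coefficient is $\langle\mathbf 1,\mathcal U^n\mathbf 1\rangle$. Expand each factor $2\Pi-I$. The result is a combination of products of at most $n$ local averages $\langle\mathbf 1,\Lambda^m\mathbf 1\rangle$, with total absolute coefficient at most $3^n$. So Lemma 6 applies again. Use accuracy $a=\gamma\kappa/\sqrt M$ and failure probability $\gamma/4$.

Assume (1). Then $\|t\|\le\kappa$, and the mean $\mu=\kappa G/(b\sqrt M)$ of $t$ satisfies $|\mu|\le\kappa$. For $\phi=\mathbf 1+\mathrm it$, direct calculation gives $\mathcal U\phi=\phi-2\mathrm i\mu\mathbf 1$. Therefore
$$\|\mathcal U\phi-e^{-2\mathrm i\mu}\phi\|
=\|(1-2\mathrm i\mu-e^{-2\mathrm i\mu})\phi+2\mathrm i\mu(\phi-\mathbf 1)\|
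\le6\kappa|\mu|.$$

Let $E$ be the spectral projection onto phases farther than $\gamma|\mu|$ from $-2\mu$. A chord is at least $2/\pi$ times its arc, so $\|E\phi\|\le3\pi\kappa/\gamma$. (If $\mu=0$, then $E\phi=0$.) Hence
$$\|E\mathbf 1\|^2\le(3\pi\kappa/\gamma+\kappa)^2\le\gamma^2/4.$$

With overall probability at least $1-\gamma$, then, (1) holds and the output $\hat\theta\in(-\pi,\pi]$ satisfies $|\hat\theta+2\mu|\le\gamma|\mu|+a$. There is no wraparound because $3|\mu|+a<\pi$. The estimate $\hat G=-\hat\theta b\sqrt M/(2\kappa)$ then has error at most $\gamma(|G|+b)/2$, which suffices by (1). ∎

### 3.3 Estimating relative likelihoods

In this subsection, $P_1,\dots,P_N$ lists the distinct beliefs, with repetitions if there are fewer than $N$. Put
$$\bar P=\frac1N\sum_hP_h,\qquad\pi_h=\frac{P_h}{N\bar P}.$$

The key fact is that, in a typical state, the local terms of a log-likelihood ratio cannot have a large sum of squares unless their sum is also large. The error in Lemma 7 is therefore large only when it does not matter.

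**Lemma 8.** For $0<\eta<1/N$, a sampler of cost $\operatorname{poly}(N,1/\eta)\sqrt M$ produces $\hat\pi\in[0,1]^N$ such that, for $X\sim\bar P$ and every $i$,
$$\mathbb E|\hat\pi_i-\pi_i(X)|\le3N\eta.$$

*Proof.* Set $A=\ln(N/\eta^2)>2$, $B=8A$ and $\gamma=\eta/(20AN^2)$. Write $p_{ij}$ for the $j$th conditional probability of $P_i$. For a pair $i,h$, put
$$\ell_j=\ln(p_{ij}/p_{hj}),\qquad L_{ih}=\sum_j\ell_j=\ln(P_i/P_h).$$
Let $\tilde\ell_j$ be $\ell_j$ clipped to $[-B,B]$. Put $\tilde L=\sum_j\tilde\ell_j$ and $v=\sum_j\tilde\ell_j^2$.

Apply Lemma 7 to $g_j=\tilde\ell_j/B$, once for each unordered pair. This gives estimates $\hat L_{ih}=-\hat L_{hi}$; also set $\hat L_{ii}=0$. With probability at least $1-\eta$, every pair satisfies
$$|\hat L_{ih}-\tilde L|\le\gamma(B+\sqrt v+|\tilde L|).\tag{2}$$

Because the beliefs share a graph, $Q_{ih}=\prod_j(p_{ij}+p_{hj})/2$ is a probability distribution. By Markov's inequality, with $\bar P$-probability at least $1-\eta$,
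$$Q_{ih}(x)\le(N^2/\eta)\bar P(x)\quad\text{for all }i,h.\tag{3}$$
Assume (2) and (3).

**Claim.** If $\pi_i\ge\eta$, then for every $h$, either $|\hat L_{ih}-L_{ih}|\le\eta$ or both numbers are at least $A$.

To prove the claim, define
$$\psi(\ell)=\ln\frac2{1+e^{-\ell}}=\frac\ell2-\ln\cosh\frac\ell2.$$
By (3), $Q_{ih}/P_i\le e^A$, which says that
$$\sum_j\psi(\ell_j)\ge-A.\tag{4}$$

We also have $\psi(\ell)\le\tilde\ell/2-\tilde\ell^2/(4B)$:

- For $|\ell|\le B$, use that $(\ln\cosh s)/s^2$ decreases for $s>0$ and that $\ln\cosh(B/2)\ge B/4$.
- For $\ell<-B$, use that $\psi$ is increasing.
- For $\ell>B$, use $\psi\le\ln2\le B/4$.

Thus (4) gives
$$v\le2B(\tilde L+2A).\tag{5}$$
In particular, $\tilde L\ge-2A$ and $\sqrt v\le B+|\tilde L|$. The error in (2) is therefore at most $2\gamma(B+|\tilde L|)$.

If some term was clipped, then $v\ge B^2$, so (5) gives $\tilde L\ge2A$. In that case (4) also gives $L_{ih}\ge2\ln\cosh(B/2)-2A\ge2A$. If no term was clipped, then $\tilde L=L_{ih}$. This leaves two cases.

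- If $\tilde L<2A$, then $L_{ih}=\tilde L$ and the error is at most $20\gamma A\le\eta$.
- If $\tilde L\ge2A$, then $L_{ih}\ge2A$ and $\hat L_{ih}\ge2A-20\gamma A\ge A$.

This proves the claim.

Since $1/\pi_i=\sum_he^{-L_{ih}}$, define $1/\hat\pi_i=\sum_he^{-\hat L_{ih}}$. Both sums are at least 1.

If $\pi_i\ge\eta$, the claim bounds each sum by $e^\eta$ times the other, plus $Ne^{-A}=\eta^2$. Their ratio lies between $e^{-2\eta}$ and $e^{2\eta}$, so $|\hat\pi_i-\pi_i|\le2\eta$.

If $\pi_i<\eta$, choose $h$ with $\pi_h\ge1/N$. The claim for $h$ gives $\hat L_{hi}\ge\ln(1/(N\eta))-\eta$. Hence $\hat\pi_i\le e^{-\hat L_{hi}}\le2N\eta$.

In both cases the error is at most $2N\eta$. Failures of (2) or (3) add at most $2\eta$ to the expected error. ∎

### 3.4 From estimates to trades

Put $\rho=\varepsilon/(8N)$. Run Lemma 8 with $\eta=\rho/(3N)$.

To estimate $W$, also flip $\lceil R^2/\rho^2\rceil$ coins of bias $W(x)/R$. The functions $W/R$ and $1-W/R$ have degree at most $d+1$ and multilinear coefficients bounded by 1. Each $x_j$ is $M$ times a local average. Each coin is therefore a sampler of cost $O((d+1)\log(M+1))$. Scaling and clipping the observed frequency gives $\hat W\in[1,R]$ with $\mathbb E|\hat W-W|\le\rho$.

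Let $Z$ record all outputs, and put $q_z(x)=W(x)\Pr[Z=z\mid x]$. There is a bound
$$k=\operatorname{poly}(N,d,R,1/\varepsilon)\sqrt M,$$
independent of the economy, such that $Z$ has at most $3^k$ values and every $q_z$ has cost at most $k$.

Let $V$ be the market of Lemma 5 with $\tau=\varepsilon/(4\cdot3^k)$, together with all parlays of at most $d+1$ legs. It has the required size and contains every admissible endowment.

Fix an allocation $c$, and let $X\sim\bar P$. Define
$$\sigma_i=c_i/W,\qquad\bar\sigma_i(z)=\mathbb E[\sigma_i(X)\mid Z=z],\qquad c_i'=\sum_z\bar\sigma_i(z)q_z,$$
omitting outputs that never occur. Then $c'$ is an allocation.

Concavity and $u_i(0)\ge0$ give $u_i(\lambda t)\ge\lambda u_i(t)$ for $0\le\lambda\le1$. It follows that $|u_i(as)-u_i(a's)|\le|a-a'|$ for $a,a'\in[1,R]$ and $s\in[0,1]$. If trader $i$ holds the $h$th belief, then
$$\begin{aligned}
U_i(c')&\ge N\,\mathbb E[\pi_h(X)\,u_i(W(X)\bar\sigma_i(Z))]\\
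&\ge N\,\mathbb E[\hat\pi_h\,u_i(\hat W\bar\sigma_i(Z))]-2N\rho\\
&\ge N\,\mathbb E[\hat\pi_h\,u_i(\hat W\sigma_i(X))]-2N\rho\\
&\ge U_i(c)-4N\rho=U_i(c)-\varepsilon/2.
\end{aligned}$$
The first line is Jensen's inequality given $X$. The third is Jensen's inequality given $Z$.

Choose $\tilde q_z\in V$ uniformly within $\tau$ of $q_z$, and put $q_z'=(\tilde q_z+\tau)/(1+\varepsilon/2)$. Then
$$q_z'\ge\frac{q_z}{1+\varepsilon/2},\qquad\sum_zq_z'\le\frac{W+\varepsilon/2}{1+\varepsilon/2}\le W.$$
Give trader $i$ the payoff $\sum_z\bar\sigma_i(z)q_z'$. Give the nonnegative remainder, which lies in $V$, to any trader. This is a $V$-allocation in which trader $i$ receives at least $c_i'/(1+\varepsilon/2)$ in every state. The further utility loss is at most $\varepsilon/2$. This proves the theorem under condition 3.

**Unbounded utilities.** Fix a list of $n$ utilities. We first impose a uniform floor $b$ on any allocation, at a loss of at most $\varepsilon/2$ per trader.

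- On $(0,\infty)$, replace $c_i$ by $(1-\theta)c_i+\theta W/n$ for a small $\theta\le1/2$. The loss is at most $\theta(u_i(R)-u_i(1/n))$. Take $b=\theta/n$.
- On $\mathbb R$, choose $B>0$ with $\sup u_i-u_i(B)\le\varepsilon/2$ for all $i$, and clip each $c_i$ to $[-nB,B]$. The total is at most $W$, because it is negative whenever a lower clip occurs. Give away the remainder, and take $b=-nB$.

Now apply the case already proved, with a smaller error, to affine normalizations of $t\mapsto u_i(b+t/2)$ and aggregate wealth $2(W-nb)\ge1$, divided equally. The resulting market contains the original endowments and the constants. Translating back therefore gives the required $V$-allocation. ∎

## 4. Lower bounds

Unmarked expectations and $L^2$ norms now use the uniform distribution. For $y\in\Omega$ and $|t|\le1$, define the product distribution
$$P_{ty}(x)=2^{-M}\prod_j(1+tx_jy_j)=2^{-M}\sum_kt^kK_k(x,y),$$
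where $K_k(x,y)=\sum_{|T|=k}\prod_{j\in T}x_jy_j$.

We use Bernstein's classical growth inequality in this form: if $q$ has degree at most $n$ and $|q|\le1$ on $[-\rho,\rho]$, then
$$|q(z)|\le e^{n|z|/\rho}\quad\text{for all }z\in\mathbb C.\tag{6}$$

The next lemma shows that, averaged over $y$, any market of size $S$ behaves like polynomials of degree $\log_2S$.

**Lemma 9.** Let $\dim V=S$. For each $y$, choose $f_y\in V$ with $\|f_y\|_2\le C$. Write
$$p(t)=\mathbb E_y\mathbb E_{P_{ty}}f_y=\sum_ka_kt^k.$$
If $n\ge\log_2S$, the degree-$n$ truncation $p_n$ satisfies $|p(t)-p_n(t)|\le C$ for all complex $|t|\le1/2$.

*Proof.* Expand $f_y=\sum_{m=1}^S\beta_m(y)\phi_m$ in an orthonormal basis of $V$. The function $y\mapsto\mathbb E_x\phi_m(x)K_k(x,y)$ is the degree-$k$ Fourier part $\phi_m^{=k}$, whose norm is at most 1. By Cauchy–Schwarz,
$$|a_k|=\Big|\sum_m\langle\beta_m,\phi_m^{=k}\rangle\Big|\le C\sqrt S.$$
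The tail is at most $C\sqrt S\,2^{-n}\le C$. ∎

### 4.1 Proof of Theorem 2

Let $\delta=L/\sqrt M$, where $L$ is a large constant. The two beliefs will be $P_{\delta y}$ and $P_{-\delta y}$.

Consider the allocation that gives trader 1 the amount $1-\theta$ if $x\cdot y>0$ and $\theta$ otherwise. By Hoeffding's inequality, each trader believes that she receives $1-\theta$ with probability at least $1-e^{-L^2/2}$. Choosing first $\theta>0$ small and then $L$ large proves the first assertion for every $y$.

For each $y$, let $f_y$ maximize $\mathbb E_{P_{\delta y}}f-\mathbb E_{P_{-\delta y}}f$ over $f\in V$ with $|f|\le1$. Apply Lemma 9 with $C=1$ and $n=\lceil\log_2(2S)\rceil$.

Since $|p|\le1$ on $[-1,1]$, we have $|p_n|\le2$ on $[-1/2,1/2]$. By (6), $|p|\le2e+1<7$ on the disc $|z|\le1/(2n)$. Schwarz's lemma, applied to $p(z)-p(-z)$, gives
$$p(\delta)-p(-\delta)\le28n\delta.$$
This bound is trivial if $\delta\ge1/(2n)$. Hence, for some $y$,
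$$\mathbb E_{P_{\delta y}}f-\mathbb E_{P_{-\delta y}}f\le\gamma:=28n\delta
\quad\text{for all }f\in V\text{ with }|f|\le1.\tag{7}$$
Here $\gamma\le28L(\alpha+2/\sqrt M)$, which we can make arbitrarily small.

A $V$-allocation has the form $(f,1-f)$ with $f\in V$ and $0\le f\le1$. By (7), the traders' subjective expected payoffs sum to at most $1+\gamma$. IR and Jensen's inequality make each at least $1/2$. Each is therefore at most $1/2+\gamma$, and $U_i\le u_i(1/2+\gamma)$. ∎

For the $2^{\Theta(\sqrt M)}$ statement, take $u_i(t)=\min(t,1)$. By (7), every $V$-allocation has $U_1+U_2\le1+\gamma$, while an unrestricted allocation makes this sum arbitrarily close to 2. So $V$ is not $\varepsilon$-complete for a given $\varepsilon<1/2$ once $\alpha$ is small enough.

### 4.2 Proof of Proposition 4

Draw $Y$ uniformly and $X\sim P_{\delta Y}$. Then draw $J$ with $\Pr[J=m\mid X]=s_m(X)$. The strong data processing inequality for independent $\delta$-correlated pairs of uniform bits [15] states that $I(Y;J)\le\delta^2I(X;J)$ for every Markov chain $Y\to X\to J$. Thus $I(Y;J)\le\delta^2\ln S$.

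By Pinsker's inequality and the triangle inequality, there is a $y$ for which the laws of $J$ given $y$ and given $-y$ have total variation distance at most $\delta\sqrt{2\ln S}$.

Every permitted payoff is $f=\sum_m\beta_ms_m$ with $0\le\beta_m\le1$. So the inequality in (7) holds for these payoffs with $\gamma=L\sqrt{2\alpha}$. The rest of the proof is unchanged. ∎

### 4.3 The sharing rule

We turn to Theorem 3. If $r(w+t)+r(w-t)=2r(w)$ for all $w,t$, then the continuous function $r$ is affine. Being positive on $\mathbb R$, it would be constant. We can therefore fix $w$ such that $r(w+t)+r(w-t)$ is not constant in $t$.

Choose $a>0$ with $r\ge a$ on $(-\infty,w]$. Normalize $u$ so that $\bar u(t)=u(w+t)$ has $\bar u(0)=0$ and $\bar u'(0)=1$. For $t\ge0$,
$$\bar u(t)\le t,\qquad\bar u(-t)\le-(e^{at}-1)/a.\tag{8}$$

The odd function $h(t)=\ln\bar u'(-t)-\ln\bar u'(t)$ has derivative $r(w-t)+r(w+t)\ge a$. Its inverse $g:\mathbb R\to\mathbb R$ is odd, increasing, Lipschitz and not affine. Consequently, **$g$ is not a polynomial**.

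Write an allocation as $(w+f,w-f)$. At a Pareto optimum, the first-order conditions give
$$f=g\big(\ln(P_1/P_2)+\text{constant}\big).\tag{9}$$

### 4.4 Proof of Theorem 3(a)

Suppose the statement fails. Then, along a sequence $M\to\infty$, there are markets of size $S=2^{o(\sqrt M)}$ that admit an IR $\varepsilon_M$-efficient allocation for all product beliefs, with $\varepsilon_M\to0$. We show that this forces $g$ to be a polynomial. Below, $C$ denotes constants independent of $M$ and $y$.

Use the beliefs $P_{\pm y/\sqrt M}$, and put $Z=x\cdot y/\sqrt M$. Their densities relative to the uniform distribution are
$$\rho_\pm=(1-1/M)^{M/2}\exp\big(\pm Z\sqrt M\operatorname{artanh}(M^{-1/2})\big).\tag{10}$$
For $M\ge4$, we have $\frac12e^{-2|Z|}\le\rho_\pm\le e^{2|Z|}$. Also $\mathbb Ee^{s|Z|}\le2e^{s^2/2}$.

**Step 1: IR trades have bounded exponential moments.** Adding the two IR inequalities and using (8) gives
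$$0\le\mathbb E\Big[e^{2|Z|}|f|-e^{-2|Z|}\frac{e^{a|f|}-1}{2a}\Big].$$
Put $Y=\mathbb Ee^{a|f|-2|Z|}$. Since $2a|f|\le4e^{a|f|/2}$, Cauchy–Schwarz gives
$$Y\le1+4\sqrt{Y\,\mathbb Ee^{6|Z|}}.$$
Thus $Y\le C$. A second application of Cauchy–Schwarz gives $\mathbb Ee^{a|f|/2}\le C_0$ for a constant $C_0$.

All IR trades in $V$ therefore lie in the compact symmetric set
$$\mathcal B=\{f\in V:\mathbb Ee^{a|f|/2}\le C_0\}.$$
Every $f\in\mathcal B$ has $\|f\|_2\le C$. The relative entropy of $P_{ty}$ from the uniform distribution is at most $Mt^2$. The Gibbs variational inequality then gives
$$\mathbb E_{P_{ty}}|f|\le\frac2a(\ln C_0+Mt^2).\tag{11}$$

**Step 2: for a suitable $y$, these trades have no components above degree two.** Put
$$H_k=M^{-k/2}K_k(\cdot,y),\qquad m_k(y)=\max_{f\in\mathcal B}\mathbb E[fH_k].$$
Since $\|H_k\|_2\le1/\sqrt{k!}$, we have $0\le m_k\le C$.

Fix $k\ge3$, and choose $f_y$ attaining $m_k(y)$. Apply Lemma 9 with $n=k+\lceil\log_2S\rceil$, and write $b_j=a_jM^{-j/2}$. Then
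$$b_k=\mathbb E_ym_k(y),\qquad|b_j|\le C/\sqrt{j!}.$$

Consider $Q(s)=\sum_{j=2}^nb_js^{j-2}$. The coefficient bound gives $|Q(s)|\le C$ for $|s|\le1$. For real $s$ with $1\le|s|\le\sqrt M/2$, Lemma 9 and (11) give
$$|s^2Q(s)|=|p_n(s/\sqrt M)-b_0-b_1s|\le Cs^2.$$
Thus $|Q|\le C$ on all of $[-\sqrt M/2,\sqrt M/2]$. By (6) and Cauchy's estimate on the circle of radius $\sqrt M/(2n)$,
$$\mathbb E_ym_k(y)=b_k\le C(2n/\sqrt M)^{k-2}\longrightarrow0.$$

By dominated convergence, $\mathbb E_y\sum_{k\ge3}2^{-k}m_k(y)\to0$. We can therefore choose $y=y_M$ so that $m_k(y_M)\to0$ for every $k\ge3$.

**Step 3: pass to the limit.** For these beliefs, let $f_M\in V$ be an IR $\varepsilon_M$-efficient trade. By Step 1 and the central limit theorem, $(Z,f_M)$ converges in law along a subsequence to some $(Z_\infty,F)$, where $Z_\infty$ is standard normal. The uniform exponential moments imply convergence of all mixed moments.

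The functions $H_k$ are polynomials in $Z$. They satisfy $H_0=1$, $H_1=Z$ and
$$(k+1)H_{k+1}=ZH_k-\Big(1-\frac{k-1}M\Big)H_{k-1}.$$
Their coefficients therefore converge to those of $\mathrm{He}_k/k!$, where $\mathrm{He}_k$ is the Hermite polynomial. Step 2 yields
$$\mathbb E[F\,\mathrm{He}_k(Z_\infty)]=0\quad\text{for all }k\ge3.\tag{12}$$

We now use efficiency. The utility pairs that are weakly dominated by some allocation form a convex set. Separate it from the open quadrant of pairs that improve on $f_M$ by more than $\varepsilon_M$. This gives weights $\lambda_\pm\ge0$, summing to 1, such that $f_M$ maximizes $\mathbb E\Phi(f)$ over all trades to within $\varepsilon_M$, where
$$\Phi(t)=\lambda_+\rho_+\bar u(t)+\lambda_-\rho_-\bar u(-t).$$
Pass to a subsequence on which the weights converge.

The quantity $\max_{|t'-t|\le1}\Phi(t')-\Phi(t)$ is nonnegative and continuous in $(\lambda_\pm,\rho_\pm,t)$. Its expectation at $t=f_M$ is at most $\varepsilon_M$. By Fatou's lemma for convergence in law, it vanishes almost surely in the limit.

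By (10), the limiting densities are $e^{\pm Z_\infty-1/2}$. The first-order condition at the local maximum $F$ is therefore
$$\lambda_+e^{Z_\infty}\bar u'(F)=\lambda_-e^{-Z_\infty}\bar u'(-F).$$
Since $\bar u'>0$, both limiting weights are positive. Hence
$$F=g\big(2Z_\infty+\ln(\lambda_+/\lambda_-)\big).$$
By (12) and completeness of the Hermite polynomials, the continuous function $g$ is a polynomial of degree at most two. This is a contradiction. ∎

### 4.5 Proof of Theorem 3(b)

Suppose $V$ admits an IR Pareto optimal allocation for all product beliefs. Relabel the states as $\xi\in\{0,1\}^M$. For $\theta\in\mathbb R^M$ and $\eta>0$, use the beliefs proportional to $\eta^{|\xi|}e^{\pm\theta\cdot\xi/2}$. By (9), $V$ contains an IR trade $g(\theta\cdot\xi+\beta_\eta)$.

We claim that $\beta_\eta\to0$ as $\eta\to0$. Suppose $\beta_\eta\le-b<0$ along a subsequence. Trader 1's net trade is then at most $g(-b)<0$ at $\xi=0$, a state whose probability tends to 1. Elsewhere it is at most $g(\sum_j|\theta_j|)$. This violates IR. Trader 2 similarly rules out $\beta_\eta\ge b$.

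Since $V$ is closed, it contains $\xi\mapsto g(\theta\cdot\xi)$ for every $\theta$. Any $\mu\perp V$ therefore satisfies
$$\sum_{\xi\ne0}\mu(\xi)g(\theta\cdot\xi)=0\quad\text{for all }\theta.$$

We finish with the standard finite-difference argument for ridge functions. Fix $\xi_0\ne0$. Distinct nonzero binary vectors are not parallel. So for every other $\xi\ne0$ there is $v_\xi\in\mathbb R^M$ with $v_\xi\cdot\xi=0$ and $v_\xi\cdot\xi_0=1$.

Take successive differences in $\theta$ with steps $sv_\xi$. They remove every term except that of $\xi_0$, leaving
$$\mu(\xi_0)\,\Delta_s^{\,2^M-2}g\equiv0\quad\text{for every }s\in\mathbb R.$$
By Fréchet's theorem, a continuous function whose differences of one fixed order all vanish is a polynomial. Hence $\mu(\xi_0)=0$. Since also $\mu\perp1$, we get $\mu=0$, so $V=\mathbb R^\Omega$.

For logarithmic utility and $w>0$, equation (9) holds with $g(s)=w\tanh(s/2)$, and the same proof applies. ∎

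## 5. Scope

These results concern the number of standardized securities in a single round of trade. The lower bounds do not apply to contracts designed after the numerical beliefs are known, or to trading between successive revelations of events. Theorem 1 makes no claim about the time needed to compute prices.

Some dependence on the number of distinct beliefs is necessary. Take $W=1$ and $N$ risk-neutral traders, each almost certain of a different state $x^{(i)}$. An $\varepsilon$-complete market must supply a stochastic matrix $(c_i(x^{(h)}))$ with trace at least $(1-2\varepsilon)N$. Its eigenvalues have modulus at most 1, so the market has size at least $(1-2\varepsilon)N$. The optimal dependence of the exponent on $N$, $d$ and $\varepsilon$ remains open.
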